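\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=2.5cm, left=2cm, right=2cm, bottom=4.0cm]{geometry}

\title{Linearity of extensions of virtually special groups\\ with polycyclic kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\alg}{\mathrm{alg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
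\maketitle

\begin{abstract}
Let $G$ be a virtually compact special group, for instance a cubulated hyperbolic group.
We prove that every extension of $G$ with virtually polycyclic kernel embeds in $\GL_n(\Z)$ for some $n$.
We also prove that $G$ is algebraically good, and that its rational cohomology classes virtually come from a nilpotent quotient.
Linearity of extensions (over $\C$) and algebraic goodness are then established for the fundamental groups of all compact $3$-manifolds.
A final example shows that compactness of the special cube complex is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a \emph{virtually compact special} group.
This means that a subgroup of finite index in $G$ is the fundamental group of a compact special cube complex, in the sense of Haglund and Wise \cite{haglund wise}.
Suppose that we are given an extension
\begin{equation}
	\label{eq:extension}
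	1 \to S \to \tilde G \to G \to 1,
\end{equation}
in which $S$ is virtually polycyclic.
The basic case is a central extension with $S=\Z$.
Both $G$ and $S$ are linear over $\Z$, and we ask whether $\tilde G$ must be linear.
Linearity of $G$ and $S$ is not enough by itself: Deligne \cite{deligne} found central extensions of $\Sp_{2g}(\Z)$, $g\ge 2$, which are not even residually finite.
The question is of interest for the following reasons.
\begin{enumerate}
\item
The groups $\tilde G$ include the fundamental groups of circle, torus and nilmanifold bundles over many hyperbolic manifolds.
They are usually out of reach of cubical methods.
Indeed, if a central extension with kernel $\Z$ has a cohomology class of infinite order, then the kernel dies in the rational abelianization of every subgroup of finite index.
This cannot happen in a virtually special group (see \cite{agol criteria}).
\item
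The question is closely tied to \emph{algebraic goodness}.
A group $G$ is algebraically good over a field $K$ if the maps
\[
	H^r(G^{\alg},V) \to H^r(G,V)
\]
are isomorphisms for all $r$ and all finite dimensional representations $V$, where $G^{\alg}$ is the pro-algebraic completion of $G$ over $K$.
This is the hypothesis under which one can compare schematic and classical homotopy groups (see \cite{ktp}, \cite{pridham}).
The examples in \cite{ktp} include finitely generated abelian groups, free groups and surface groups.
\end{enumerate}

The corresponding profinite questions are well understood.
Following Serre \cite{serre}, a group is called \emph{good} if it has the same cohomology as its profinite completion with all finite coefficients.
Lorensen proved that right-angled Artin groups are good, and Schreve deduced the same for virtually compact special groups.
Together with an observation of Serre, this gives the following.

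\begin{theorem}[\cite{serre}, \cite{lorensen}, \cite{schreve}]
	\label{thm:known}
	If $G$ is virtually compact special and $S$ is virtually polycyclic, then $\tilde G$ is residually finite.
\end{theorem}

Much less was known about linearity.
The case $G=1$ is the theorem of Auslander and Swan (\cite{auslander}, \cite{swan}), and split extensions are covered by Merzlyakov's theorem on holomorphs \cite{merzlyakov}.
If the class of a central extension is a sum of cup products of classes of degree one, then $\tilde G$ embeds in the product of $G$ with a finitely generated nilpotent group; this argument is due to Stover and Toledo \cite{stover toledo} and to Hill (see \cite[Lemma 1]{hill}).
As far as we are aware, the general case has remained open, even for central extensions with kernel $\Z$.
Our main result settles it.

\begin{theorem}
	\label{thm:main}
	If $G$ is virtually compact special and $S$ is virtually polycyclic, then $\tilde G$ embeds in $\GL_n(\Z)$ for some $n$.
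\end{theorem}

No assumption is made on the outer action of $G$ on $S$, and $G$ need not be hyperbolic.
By a theorem of Agol \cite{agol}, the hypothesis on $G$ holds for every hyperbolic group acting properly and cocompactly on a CAT(0) cube complex.
It therefore holds for finitely presented $C'(1/6)$ groups \cite{wise} and for closed arithmetic real hyperbolic manifolds of simplest type \cite{bhw}.

The same method answers the cohomological questions behind \autoref{thm:main}.

\begin{theorem}
	\label{thm:cohomology}
	Let $G$ be virtually compact special.
	\begin{enumerate}
	\item
	The group $G$, and every extension $\tilde G$ as in \eqref{eq:extension}, is algebraically good over every field of characteristic zero.
	\item
	There is a subgroup $G'$ of finite index, and a homomorphism from $G'$ onto a finitely generated torsion-free nilpotent group $\Delta$, such that the restriction to $G'$ of every class in $H^\bullet(G,\Q)$ is inflated from $\Delta$.
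	\item
	Every central extension of $G$ with finitely generated kernel is virtually residually torsion-free nilpotent.
	\end{enumerate}
\end{theorem}

We do not know whether $\Delta$ can be taken to be abelian, i.e.\ whether every class is virtually a sum of cup products of classes of degree one.

The fundamental group of a compact $3$-manifold need not be virtually special, but a further argument deals with these groups too.
For the second assertion below we use the recent theorem of Wu and Ye \cite{wu ye} that $G$ itself is linear.

\begin{theorem}
	\label{thm:three}
	Let $G$ be the fundamental group of a compact connected $3$-manifold, and let $\tilde G$ be an extension \eqref{eq:extension} with $S$ virtually polycyclic.
	Then $\tilde G$ is algebraically good over every field of characteristic zero, and $\tilde G$ embeds in $\GL_n(\C)$ for some $n$.
\end{theorem}

The proofs follow the pattern of the profinite arguments in \cite{serre}, \cite{lorensen} and \cite{schreve}.
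There, one kills a cohomology class by passing to a subgroup of finite index, which is impossible in characteristic zero.
We kill it instead by tensoring the coefficients with a representation containing an invariant vector.
Like a subgroup of finite index, such a representation can be pulled back along a retraction, whatever the original coefficients are.

\bigskip

Section 2 reduces linearity of extensions to a property which we call effaceability.
Section 3 collects the results on special groups and $3$-manifolds which we quote.
Theorems \ref{thm:main} and \ref{thm:cohomology} are proved in section 4, and \autoref{thm:three} in section 5.
Section 6 shows that \autoref{thm:main} is false for finitely generated groups which are special but not compact special.

\section{A criterion for linearity}

\subsection{Killing cohomology classes}

Throughout, $K$ is a field of characteristic zero.
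Unless we say otherwise, a \emph{module} is a finite dimensional representation over $K$ of a finitely generated group.
We let $\cC$ denote one of the following three classes of modules:
\begin{itemize}
	\item
	the class $\cA$ of all modules;
	\item
	(with $K=\Q$) the class $\cI$ of modules containing a full $\Z$-lattice which is preserved by the group;
	\item
	(with $K=\Q$) the class $\cU$ of modules on which a subgroup of finite index acts by unitriangular matrices, with respect to some basis.
\end{itemize}
Each class contains the trivial module.
Each is closed under submodules, quotients, duals, tensor products and extensions, under pullback along homomorphisms, and under coinduction from subgroups of finite index.
The only point needing comment is that $\cI$ is closed under extensions.
Given $0\to V'\to V\to V''\to 0$, choose stable lattices $L'\subset V'$ and $L''\subset V''$, and a linear splitting $V=V'\oplus V''$.
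If $d$ is sufficiently divisible, then $d^{-1}L'\oplus L''$ is preserved by a finite symmetric generating set, and hence by the group.

We call a finitely generated group $G$ \emph{$\cC$-effaceable} if, for every $G$-module $V\in\cC$, every $r\ge 1$ and every $z\in H^r(G,V)$, there is an embedding $V\to W$ with $W\in \cC$, such that $z$ maps to zero in $H^r(G,W)$.
The condition always holds for $r=1$, since we may take $W$ to be the extension $0\to V\to W\to K\to 0$ defined by $z$.

A \emph{pointed module} is a module $P$ with a chosen non-zero invariant vector $p$.
We write $z\otimes p$ for the image of $z$ in $H^r(G,V\otimes P)$ under $v\mapsto v\otimes p$, and say that $P$ \emph{kills} $z$ if $z\otimes p=0$.
A tensor product of pointed modules is pointed by the tensor product of the chosen vectors.
It kills every class which is killed by one of its factors.

\begin{lemma}
	\label{lem:pointed}
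	A finitely generated group $G$ is $\cC$-effaceable if and only if every class $z\in H^r(G,V)$, with $r\ge 1$ and $V\in\cC$, is killed by a pointed module in $\cC$.
\end{lemma}

\begin{proof}
	The condition is sufficient, because $v\mapsto v\otimes p$ is an embedding.
	Conversely, suppose that $0\ne V\subset W$ with $W\in\cC$, and that $z$ vanishes in $H^r(G,W)$.
	Let $J$ be the kernel of the evaluation map $V^*\otimes V\to K$, and put
	\[
		P=(V^*\otimes W)/J.
	\]
	This module is in $\cC$ and contains $(V^*\otimes V)/J=K$.
	Let $p$ be the element $1$ of this submodule.
	If $(e_i)$ and $(e_i^*)$ are dual bases of $V$ and $V^*$, then
	\[
		W\to V\otimes P,\qquad w\mapsto \sum_i e_i\otimes (e_i^*\otimes w+J)
	\]
	is $G$-equivariant, and takes each $v\in V$ to $v\otimes p$.
	Hence $z\otimes p=0$.
\end{proof}

For free abelian groups we shall need to know which modules do the killing.

\begin{lemma}
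	\label{lem:polynomial}
	Let $N\cong\Z^m$, and let $P$ be a pointed $N$-module which kills $H^1(N,K)$.
	Then $N$ acts faithfully on $P$.
	Moreover, for any $N$-module $V$ and all sufficiently large $d$, the pointed module $P^{\otimes d}$ kills $H^r(N,V)$ for all $r\ge 1$.
\end{lemma}

\begin{proof}
	Let $t_1,\dots,t_m$ be a basis of $N$.
	Since $P$ kills the coordinate homomorphisms $N\to K$, there are vectors $u_i\in P$ with
	\[
		t_j u_i=u_i+\delta_{ij}\,p.
	\]
	This shows that the action is faithful.

	Let $N$ act on the ring $R=K[x_1,\dots,x_m]$ by $t_jx_i=x_i+\delta_{ij}$.
	We claim that
	\begin{equation}
		\label{eq:acyclic}
		H^r(N,V\otimes R)=0\qquad (r\ge 1)
	\end{equation}
	for every locally finite representation $V$, i.e.\ for every union of finite dimensional ones.
	For $m=1$ we must show that $t_1-1$ is surjective on $V\otimes K[x_1]$.
	Surjectivity passes to directed unions and extensions, so we may assume that $V$ is finite dimensional and irreducible.
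	If $V$ is trivial, then $t_1-1$ is the difference operator on $K[x_1]$, which is surjective in characteristic zero.
	Otherwise $t_1-1$ is invertible on $V$, and the filtration by degree shows that it is invertible on $V\otimes K[x_1]$.
	For $m>1$, the case already proved and the Hochschild--Serre spectral sequence give
	\[
		H^r(N,V\otimes R)\cong
		H^r\bigl(N/\langle t_1\rangle,\ (V\otimes K[x_1])^{t_1}\otimes K[x_2,\dots,x_m]\bigr),
	\]
	and \eqref{eq:acyclic} follows by induction.

	Let $R_d$ be the module of polynomials of degree at most $d$, pointed by $1$.
	The cohomology of $N$ commutes with direct limits, and $H^\bullet(N,V)$ is finite dimensional when $V$ is.
	By \eqref{eq:acyclic}, if $d$ is large then $R_d$ kills $H^r(N,V)$ for all $r\ge1$.
	The map $R_1\to P$ given by $1\mapsto p$ and $x_i\mapsto u_i$ is equivariant.
	Taking symmetric powers and symmetrizing, we obtain an equivariant map
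	\[
		R_d\cong \Sym^d R_1\to \Sym^d P\to P^{\otimes d},
	\]
	which takes $1$ to $p^{\otimes d}$.
	Thus $P^{\otimes d}$ kills every class killed by $R_d$.
\end{proof}

\subsection{Extensions}

In this subsection $\cC$ is either $\cA$ or $\cI$.
The next lemma shows that first cohomology of a normal subgroup can be killed by a representation of the whole group.

\begin{lemma}
	\label{lem:degree one}
	Let $1\to N\to E\to G\to 1$ be an extension, with $N$ finitely generated and $G$ $\cC$-effaceable.
	Every $E$-module $V\in\cC$ embeds in an $E$-module $W\in\cC$, in such a way that the map $H^1(N,V)\to H^1(N,W)$ is zero.
	In particular, some pointed $E$-module in $\cC$ kills $H^1(N,K)$.
\end{lemma}

\begin{proof}
	Put $H=H^1(N,V)$.
	This is a finite dimensional $G$-module, and it lies in $\cC$: if $L\subset V$ is a stable lattice, then the image of $H^1(N,L)$ is a stable lattice in $H$.
	For every $G$-module $U$ we have the exact sequence of restriction and transgression
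	\[
		H^1(E,V\otimes U)\to (H\otimes U)^G\to H^2(G,V^N\otimes U),
	\]
	which is natural in $U$.
	First take $U=H^*$, and let $\tau$ be the transgression of the identity element $\iota\in (H\otimes H^*)^G$.
	By Lemma \ref{lem:pointed}, there is a pointed $G$-module $(P,p)$ in $\cC$ which kills $\tau$.
	Now take $U=H^*\otimes P$.
	The transgression of $\iota\otimes p$ is $\tau\otimes p=0$, so $\iota\otimes p$ is the restriction of a class in
	\[
		H^1(E,V\otimes H^*\otimes P)=\Ext^1_{K[E]}(H,V\otimes P).
	\]
	Let $0\to V\otimes P\to W\to H\to 0$ be the corresponding extension, and embed $V$ in $W$ by $v\mapsto v\otimes p$.
	By construction, the connecting map
	\[
		H=H^0(N,H)\to H^1(N,V\otimes P)=H\otimes P
	\]
	is $h\mapsto h\otimes p$, up to sign.
	Every class $h\otimes p$ therefore vanishes in $H^1(N,W)$.
	The last statement of the lemma is the case $V=K$.
\end{proof}

We recall that the cohomology of a group of type $FP_\infty$ commutes with direct limits of coefficients, and that type $FP_\infty$ is preserved by extensions (see \cite{brown}).
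The following lemma may be compared with the treatment of extensions with free kernel in \cite[\S4.3]{ktp}.

\begin{lemma}
	\label{lem:extension}
	Let $1\to N\to E\to G\to 1$ be an extension, where $G$ is $\cC$-effaceable and of type $FP_\infty$.
	Assume that $N$ is finite, or free of finite rank, or free abelian of finite rank, or the fundamental group of a closed orientable surface of positive genus.
	Then $E$ is $\cC$-effaceable.
\end{lemma}

\begin{proof}
	We first show that every $E$-module $V\in\cC$ embeds in an $E$-module $W\in\cC$, such that
	\begin{equation}
		\label{eq:fibre zero}
		H^q(N,V)\to H^q(N,W)\quad\text{is zero for all } q\ge 1.
	\end{equation}
	If $N$ is finite we take $W=V$, and if $N$ is free we use Lemma \ref{lem:degree one}.
	In the other two cases, let $P\in\cC$ be a pointed $E$-module which kills $H^1(N,K)$.
	If $N$ is free abelian, then by Lemma \ref{lem:polynomial} we may take $W=V\otimes P^{\otimes d}$.

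	Suppose that $N$ is a surface group.
	Choose an embedding $V\to V'$ as in Lemma \ref{lem:degree one}, and an element $t\in N$ which is non-zero in $H_1(N,K)$.
	Then $P$ kills $H^1(\langle t\rangle,K)$, so some $P^{\otimes d}$ kills $H^1(\langle t\rangle,V')=V'/(t-1)V'$.
	In other words, the image of $V'$ in $W=V'\otimes P^{\otimes d}$ lies in $(t-1)W$.
	By Poincar\'e duality, $H^2(N,-)$ is the functor of coinvariants, so $H^2(N,V')\to H^2(N,W)$ is zero.
	The composite $V\to W$ satisfies \eqref{eq:fibre zero}.

	Now let $z\in H^r(E,V)$ with $r\ge1$.
	Iterating \eqref{eq:fibre zero}, we obtain modules $V=V_0\subset V_1\subset\cdots$ in $\cC$, whose union $V_\infty$ satisfies $H^q(N,V_\infty)=0$ for all $q\ge 1$.
	By the Hochschild--Serre spectral sequence, inflation is an isomorphism
	\[
		H^r(G,V_\infty^N)\cong H^r(E,V_\infty).
	\]
	Since $G$ and $E$ are of type $FP_\infty$, there is an $i$ such that the image of $z$ in $H^r(E,V_i)$ is the inflation of a class $y\in H^r(G,V_i^N)$.
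	The $G$-module $V_i^N$ is in $\cC$, so $y$ is killed by a pointed $G$-module $P'\in\cC$.
	Hence $z$ vanishes in $H^r(E,V_i\otimes P')$.
\end{proof}

We can now state the criterion.

\begin{proposition}
	\label{prop:criterion}
	Let $G$ be a group of type $FP_\infty$, and let $\tilde G$ be an extension \eqref{eq:extension} with $S$ virtually polycyclic.
	\begin{enumerate}
	\item
	If $G$ is $\cC$-effaceable, where $\cC$ is $\cA$ or $\cI$, then so is $\tilde G$.
	\item
	If $G$ is good and $\cI$-effaceable, then there is a homomorphism $\tilde G\to\GL_n(\Z)$ which is injective on $S$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	We use induction on the Hirsch length of $S$.
	Suppose first that $S$ is finite.
	Then part 1 is a case of Lemma \ref{lem:extension}, and part 2 is the following argument from \cite[I.2.6]{serre}.
	The centralizer of $S$ has finite index in $\tilde G$.
	It is a central extension, with finite kernel, of a subgroup $G_1$ of finite index in $G$.
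	As $G_1$ is good, this extension splits over a subgroup of finite index.
	We obtain a subgroup of finite index in $\tilde G$ which meets $S$ trivially, and the permutation representation on its cosets is injective on $S$.

	Now suppose that $S$ is infinite.
	It has a torsion-free soluble characteristic subgroup of finite index; let $N$ be the last non-trivial term of the derived series of this subgroup.
	Then $N$ is free abelian of finite positive rank, and is normal in $\tilde G$.
	The group $\tilde G/N$ is of type $FP_\infty$, and is $\cC$-effaceable by induction.
	Part 1 follows from Lemma \ref{lem:extension}.
	For part 2, Lemma \ref{lem:degree one} gives a pointed $\tilde G$-module $P\in\cI$ which kills $H^1(N,\Q)$.
	By Lemma \ref{lem:polynomial}, $N$ acts faithfully on $P$.
	By induction, $\tilde G/N$ has an integral representation which is injective on $S/N$.
	The direct sum of this representation with a stable lattice in $P$ is injective on $S$.
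\end{proof}

\section{Background material}

\subsection{Special groups}
\label{sec:special}

Let $X$ be a finite simplicial graph.
The \emph{right-angled Artin group} $A(X)$ has one generator for each vertex, and its relations say that adjacent vertices commute.
We shall use the following facts.
\begin{itemize}
	\item
	If $Y$ is a full subgraph of $X$, then $A(Y)$ is a retract of $A(X)$.
	The retraction sends the other generators to $1$.
	\item
	Let $v$ be a vertex, let $B$ be the subgroup of $A=A(X)$ generated by all the other vertices, and let $C$ be the subgroup generated by the neighbours of $v$.
	Then $A$ is the HNN extension of $B$ whose stable letter centralizes $C$.
	Hence (see \cite[VII.9]{brown}) there is an exact sequence, natural in the $A$-module $V$,
	\begin{equation}
		\label{eq:MV}
		H^{r-1}(C,V)\stackrel{\delta}{\longrightarrow} H^r(A,V)\longrightarrow H^r(B,V).
	\end{equation}
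	\item
	A virtually compact special group has a subgroup of finite index which is a retract of a subgroup of finite index in some $A(X)$.
	This is the canonical completion and retraction of \cite[\S6]{haglund wise}.
	\item
	Virtually compact special groups are of type $FP_\infty$ and linear over $\Z$ \cite{haglund wise}, and they are good \cite[\S2]{schreve}.
	\item
	The groups $A(X)$ are residually torsion-free nilpotent \cite{duchamp krob}.
\end{itemize}

\subsection{Three-manifolds}
\label{sec:manifolds}

A general reference for the following is \cite{afw}.
\begin{itemize}
	\item
	The fundamental group of a compact $3$-manifold is of type $FP_\infty$.
	It is good (see \cite[Theorem 7.3]{reid}) and is linear over $\C$ \cite{wu ye}.
	\item
	The fundamental group of a closed orientable $3$-manifold is a free product of finitely many groups, each of which is finite, infinite cyclic, or the fundamental group of a closed orientable aspherical $3$-manifold.
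	\item
	A closed aspherical $3$-manifold has an orientable finite cover $M$ of one of three kinds.
	\begin{enumerate}
		\item[(i)]
		$M$ is a bundle over the circle, whose fibre is a closed orientable surface of positive genus.
		\item[(ii)]
		$M$ is a circle bundle over such a surface.
		\item[(iii)]
		$M$ is obtained by gluing finitely many pieces $\Sigma_v\times S^1$ along their boundary tori.
		Each $\Sigma_v$ is a compact orientable surface of positive genus with non-empty boundary.
		Each torus $T$ joins two distinct pieces, and the circle factors of these two pieces form a basis of $H_1(T,\Q)$.
	\end{enumerate}
	This combines geometrization with the virtual fibring theorems of \cite{agol} and \cite{przytycki wise}, which cover all cases except graph manifolds.
	For the covers of graph manifolds see \cite{kapovich leeb}.
	To ensure that no piece is glued to itself, one passes to a component of the double cover dual to the union of the tori.
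\end{itemize}

\subsection{The pro-algebraic completion}

The representations of the affine group scheme $G^{\alg}$ are exactly the locally finite representations of $G$ over $K$.
This category has enough injectives, and the groups $H^r(G^{\alg},-)$ are the derived functors of the invariants.
The following is a form of a standard criterion (see \cite[\S4.3]{ktp}).

\begin{lemma}
	\label{lem:alg good}
	An $\cA$-effaceable group $G$ of type $FP_\infty$ is algebraically good over $K$.
\end{lemma}

\begin{proof}
	The functors $H^r(G,-)$ form a $\delta$-functor on locally finite representations, which agrees with $H^r(G^{\alg},-)$ for $r=0$.
	It is enough to show that $H^r(G,I)=0$ for $r\ge1$ and every injective object $I$.
	Any class in $H^r(G,I)$ comes from a class $z\in H^r(G,V)$ with $V\subset I$ finite dimensional.
	Choose an embedding $V\to W$ of modules under which $z$ vanishes.
	By injectivity, the inclusion $V\to I$ factors through $W$, so the given class is zero.
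\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:cohomology}}

In this section $\cC$ is any one of the classes $\cA$, $\cI$ and $\cU$.

\begin{lemma}
	\label{lem:finite index}
	Let $G'$ be a subgroup of finite index in $G$.
	Then $G'$ is $\cC$-effaceable if and only if $G$ is.
\end{lemma}

\begin{proof}
	For a $G'$-module $W$, the Shapiro isomorphism $H^r(G,\Coind W)\cong H^r(G',W)$ is given by restriction to $G'$, followed by the evaluation map $\Coind W\to W$.

	Assume that $G'$ is $\cC$-effaceable, and let $z\in H^r(G,V)$ with $r\ge1$ and $V\in\cC$.
	Choose an embedding $V\to W$ of $G'$-modules in $\cC$ under which the restriction of $z$ vanishes.
	The adjoint map $V\to\Coind W$ is an embedding of $G$-modules, and it takes $z$ to zero by Shapiro's lemma.

	Assume that $G$ is $\cC$-effaceable, and let $z\in H^r(G',V)$.
	Choose a pointed $G$-module $(P,p)$ in $\cC$ which kills the corresponding class in $H^r(G,\Coind V)$.
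	Restricting to $G'$ and applying the evaluation map, we find that $z\otimes p=0$.
\end{proof}

\begin{lemma}
	\label{lem:retract}
	Let $B$ be a retract of a finitely generated group $G$.
	\begin{enumerate}
	\item
	If $G$ is $\cC$-effaceable then so is $B$.
	\item
	If $B$ is $\cC$-effaceable, then every class in $H^r(B,V)$, with $r\ge1$ and $V\in\cC$, is killed by the restriction to $B$ of a pointed $G$-module in $\cC$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $\rho:G\to B$ be a retraction, and let $z\in H^r(B,V)$.
	If a pointed $G$-module kills $\rho^*z\in H^r(G,\rho^*V)$, then its restriction to $B$ kills $z$.
	This proves part 1.
	For part 2, choose a pointed $B$-module $P\in\cC$ which kills $z$, and observe that $P$ is the restriction of $\rho^*P$.
\end{proof}

\begin{lemma}
	\label{lem:raag}
	Every right-angled Artin group $A=A(X)$ is $\cC$-effaceable.
\end{lemma}

\begin{proof}
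	We use induction on the number of vertices, starting with the trivial group.
	Choose a vertex, and let $B$ and $C$ be as in \eqref{eq:MV}.
	They are retracts of $A$, and are $\cC$-effaceable by induction.

	Let $z\in H^r(A,V)$ with $V\in\cC$.
	We may assume that $r\ge2$.
	By Lemma \ref{lem:retract}, there is a pointed $A$-module $(P,p)$ in $\cC$, such that $z\otimes p$ restricts to zero on $B$.
	The sequence \eqref{eq:MV} for the module $V\otimes P$ gives
	\[
		z\otimes p=\delta(c)\qquad\text{for some } c\in H^{r-1}(C,V\otimes P).
	\]
	Since $r-1\ge1$, a second application of Lemma \ref{lem:retract} gives a pointed $A$-module $(P',p')$ in $\cC$ with $c\otimes p'=0$.
	By naturality of $\delta$,
	\[
		z\otimes p\otimes p'=\delta(c\otimes p')=0.
	\]
	Thus $P\otimes P'$ kills $z$.
\end{proof}

\begin{proposition}
	\label{prop:special}
	Every virtually compact special group is $\cC$-effaceable.
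\end{proposition}

\begin{proof}
	Such a group is virtually a retract of a subgroup of finite index in some $A(X)$.
	Apply Lemmas \ref{lem:raag}, \ref{lem:finite index} and \ref{lem:retract}.
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
	The group $G$ is good and of type $FP_\infty$, and it is $\cI$-effaceable by Proposition \ref{prop:special}.
	By Proposition \ref{prop:criterion}, $\tilde G$ has an integral representation which is injective on $S$.
	Its direct sum with a faithful integral representation of $G$ is faithful on $\tilde G$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:cohomology}]
	By Propositions \ref{prop:special} and \ref{prop:criterion}, the groups $G$ and $\tilde G$ are $\cA$-effaceable.
	Part 1 therefore follows from Lemma \ref{lem:alg good}.

	For part 2, we prove the following by induction on $r$.
	If $V\in\cU$ and $z\in H^r(G,V)$, then there is a normal subgroup $G_0$ of $G$ acting trivially on $V$, such that $G/G_0$ is virtually nilpotent and $z$ is inflated from $H^r(G/G_0,V)$.
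	For $r=0$ we take $G_0$ to be the kernel of the action.
	For $r\ge1$, Proposition \ref{prop:special} gives an embedding $V\to W$ in $\cU$ under which $z$ vanishes.
	Hence $z$ is the image of a class $y\in H^{r-1}(G,W/V)$ under the connecting map.
	Let $G_0$ be the intersection of the kernel of the action on $W$ with the subgroup which the inductive hypothesis provides for $y$.
	Then $G/G_0$ is virtually nilpotent, and $z$ is inflated from it because connecting maps commute with inflation.

	As $H^\bullet(G,\Q)$ is finite dimensional, a single subgroup $G_0$ works for all of its classes.
	The finitely generated group $G/G_0$ has a torsion-free nilpotent subgroup $\Delta$ of finite index, and we let $G'$ be the pre-image of $\Delta$.
	This proves part 2.

	For part 3, let \eqref{eq:extension} be central, with $S$ finitely generated.
	Passing to a subgroup of finite index, we may assume that $G$ is contained in a right-angled Artin group.
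	Let $\tilde G'$ be the pre-image of $G'$.
	By part 2, the class of $\tilde G'$ in $H^2(G',S\otimes\Q)$ is inflated from the class of a central extension
	\[
		1\to S\otimes\Q\to\tilde\Delta\to\Delta\to1.
	\]
	We now argue as in \cite[Lemma 1]{hill} and \cite{stover toledo}.
	There is a homomorphism $\tilde G'\to\tilde\Delta$ extending $S\to S\otimes\Q$, and so the kernel of $\tilde G'\to G'\times\tilde\Delta$ is the torsion subgroup of $S$.
	By \autoref{thm:known}, some subgroup of finite index meets this finite kernel trivially.
	It remains to note that $\tilde\Delta$ is torsion-free nilpotent and that $G'$ is residually torsion-free nilpotent.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Here $\cC$ is $\cA$ or $\cI$.
Manifolds of kinds (i) and (ii) in section \ref{sec:manifolds} will be handled by Lemma \ref{lem:extension}, so we begin with a manifold $M$ of kind (iii).
Its fundamental group $G$ is that of a finite graph of groups.
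The vertex groups are $G_v=F_v\times\langle f_v\rangle$, where $F_v=\pi_1(\Sigma_v)$ is free and $f_v$ is the class of the circle factor.
The edge groups are $G_T=\pi_1(T)\cong\Z^2$.
In place of retractions we shall use a single unipotent module.

\begin{lemma}
	\label{lem:heisenberg}
	There is a pointed $G$-module $P\in\cC$ which kills $H^1(G_T,K)$ for every torus $T$, and $H^1(\langle f_v\rangle,K)$ for every piece $v$.
\end{lemma}

\begin{proof}
	Let $U$ be the $\Q$-vector space with one basis vector $u_v$ for each piece.
	Let $\cN$ be the set $\Q\times U\times U$ with the group law
	\[
		(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+ab').
	\]
	We identify $U$ with the central subgroup of elements $(0,0,c)$.
	Each such element is the commutator of $(1,0,0)$ and $(0,c,0)$.

	If $T$ joins the pieces $v$ and $w$, then there is a unique homomorphism $\lambda_T:G_T\to U$ with $\lambda_T(f_v)=u_v$ and $\lambda_T(f_w)=u_w$.
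	It is injective, since $v\ne w$.
	The group $F_v$ has a presentation
	\[
		\langle x_1,y_1,\dots,x_g,y_g,d_1,\dots,d_s \mid [x_1,y_1]\cdots[x_g,y_g]\,d_1\cdots d_s=1\rangle,
		\qquad g\ge1,
	\]
	and the edge groups at $v$ are $G_{T_j}=\langle d_j,f_v\rangle$.
	We define a homomorphism $G_v\to\cN$ as follows.
	Send $f_v$ to $u_v$, send $d_j$ to $\lambda_{T_j}(d_j)$, and send $x_i,y_i$ to the identity for $i\ge2$.
	Finally, send $x_1,y_1$ to two elements whose commutator is $-\sum_j\lambda_{T_j}(d_j)$.
	These homomorphisms restrict to $\lambda_T$ on every edge group.
	Sending the stable letters to the identity, we obtain a homomorphism $\lambda:G\to\cN$.

	Let $P$ be the space of affine $K$-valued functions of $(a,b,c)$, pointed by the constant function $1$.
	The group $\cN$ acts on $P$ by right translation, and $G$ acts through $\lambda$.
	The action is trivial on the constants, on the affine functions of $(a,b)$ modulo constants, and on the remaining quotient.
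	Hence $P\in\cC$.

	Let $N$ be one of the groups $G_T$ or $\langle f_v\rangle$.
	Since $\lambda$ embeds $N$ in $U$, every homomorphism $\chi:N\to K$ is of the form $\ell\circ\lambda$ for a $\Q$-linear map $\ell:U\to K$.
	The function $\phi(a,b,c)=\ell(c)$ satisfies $n\phi-\phi=\chi(n)\cdot1$ for $n\in N$.
	Thus $P$ kills $\chi$.
\end{proof}

\begin{lemma}
	\label{lem:graph manifold}
	The fundamental group $G$ of a manifold of kind {\upshape(iii)} is $\cC$-effaceable.
\end{lemma}

\begin{proof}
	Let $z\in H^r(G,V)$ with $r\ge2$ and $V\in\cC$, and let $(P,p)$ be as in Lemma \ref{lem:heisenberg}.
	The groups $G_v$ have cohomological dimension $2$, and there are natural isomorphisms
	\[
		H^2(G_v,-)\cong H^1\bigl(F_v,H^1(\langle f_v\rangle,-)\bigr).
	\]
	By Lemma \ref{lem:polynomial}, we may choose $d$ so that $P^{\otimes d}$ kills $H^1(\langle f_v\rangle,V)$ for every $v$.
	Then $z'=z\otimes p^{\otimes d}$ restricts to zero on every $G_v$.
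	Put $W=V\otimes P^{\otimes d}$.
	The Mayer--Vietoris sequence
	\[
		\bigoplus_T H^{r-1}(G_T,W)\stackrel{\delta}{\longrightarrow} H^r(G,W)\longrightarrow\bigoplus_v H^r(G_v,W)
	\]
	shows that $z'$ is in the image of $\delta$.
	By Lemma \ref{lem:polynomial} again, some $P^{\otimes e}$ kills every $H^{r-1}(G_T,W)$.
	By naturality of $\delta$ it kills $z'$, and so $P^{\otimes(d+e)}$ kills $z$.
\end{proof}

\begin{proposition}
	\label{prop:three}
	The fundamental group of every compact connected $3$-manifold $M$ is $\cC$-effaceable.
\end{proposition}

\begin{proof}
	A manifold with boundary is a retract of its double.
	By Lemmas \ref{lem:retract} and \ref{lem:finite index}, we may therefore assume that $M$ is closed and orientable.

	A free product of finitely many $\cC$-effaceable groups is $\cC$-effaceable.
	Indeed, a class of degree at least $2$ is determined by its restrictions to the factors.
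	The factors are retracts, so by Lemma \ref{lem:retract} each restriction is killed by a pointed module for the free product, and we take the tensor product of these modules.
	Finite groups and $\Z$ have no cohomology over $K$ in degrees at least $2$, so we may assume that $M$ is aspherical.

	By Lemma \ref{lem:finite index}, we may assume further that $M$ is of kind (i), (ii) or (iii).
	In case (i) we apply Lemma \ref{lem:extension} with quotient $\Z$.
	In case (ii) we apply it twice: first with trivial quotient to see that the surface group is $\cC$-effaceable, and then with kernel $\Z$.
	Case (iii) is Lemma \ref{lem:graph manifold}.
\end{proof}

\begin{proof}[Proof of \autoref{thm:three}]
	By Propositions \ref{prop:three} and \ref{prop:criterion}, the group $\tilde G$ is $\cA$-effaceable, and so it is algebraically good by Lemma \ref{lem:alg good}.
	Since $G$ is good and $\cI$-effaceable, Proposition \ref{prop:criterion} also gives an integral representation of $\tilde G$ which is injective on $S$.
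	Adding a faithful complex representation of $G$, we obtain a faithful representation of $\tilde G$.
\end{proof}

\section{Failure of linearity without compactness}

Every subgroup of a right-angled Artin group is the fundamental group of a special cube complex, which in general is not compact.
We finish by showing that \autoref{thm:main} does not extend to finitely generated groups of this kind.
The extension used is a variant of a group of P.~Hall \cite{hall}.

Let $F$ be the free group on $a$ and $t$, and define $\epsilon:F\to\Z$ by $\epsilon(a)=0$ and $\epsilon(t)=1$.
The group
\[
	G=\{(x,y)\in F\times F:\epsilon(x)=\epsilon(y)\}
\]
is generated by $(a,1)$, $(1,a)$ and $(t,t)$, and lies in the right-angled Artin group $F\times F$.

\begin{proposition}
	The group $G$ has a central extension with kernel $\Z$ which is not residually finite, and hence is not linear over any field.
\end{proposition}

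\begin{proof}
	Let $L$ be the free abelian group with basis $(e_i)_{i\in\Z}$, and let $\langle-,-\rangle$ be the bilinear form for which this basis is orthonormal.
	Let $H$ be the set $L\times L\times\Z$ with the group law
	\[
		(l,m,n)(l',m',n')=(l+l',\ m+m',\ n+n'+\langle l,m'\rangle).
	\]
	The shift $e_i\mapsto e_{i+1}$ acts on $H$, and $H\rtimes\Z$ is a central extension of $(L\times L)\rtimes\Z$, with kernel generated by $\zeta=(0,0,1)$.
	Map $F$ to $L\rtimes\Z$ by sending $a$ to $e_0$ and $t$ to the shift.
	This induces a homomorphism $G\to(L\times L)\rtimes\Z$, and we let $\tilde G$ be the pullback of the central extension.

	Choose lifts $\alpha,\beta,\tau\in\tilde G$ of $(a,1)$, $(1,a)$ and $(t,t)$.
	The images of $\tau^i\alpha\tau^{-i}$ and $\beta$ commute in $G$, so their commutator is a power of $\zeta$, which may be computed in $H$.
	We find that
	\[
		[\alpha,\beta]=\zeta,\qquad [\tau^i\alpha\tau^{-i},\beta]=1\quad(i\ne0).
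	\]
	In a finite quotient of $\tilde G$ we have $\tau^i=1$ for some $i\ge1$, and therefore $\zeta=1$.
	Thus $\tilde G$ is not residually finite.
	As it is finitely generated, Malcev's theorem shows that it is not linear.
\end{proof}

\end{document}
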